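\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\unity}{\mathbf{I}}
\newcommand{\ev}[2]{\langle #1 | \, #2 \, | #1 \rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A strong converse for the quantum one-time pad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Alice and Bob use $n$ copies of a quantum state as a one-time pad, and an eavesdropper may be correlated with this state in any way. We show that, at any rate above capacity, Bob's probability of reading the message exceeds the leakage to the eavesdropper by at most an exponentially small amount, however large the quantum ciphertext may be. Tolerating an error $\epsilon$ and a leakage $\delta$ with $\epsilon+\delta<1$ therefore allows only $O(\sqrt n)$ bits beyond capacity. Neither this range of $\epsilon$ and $\delta$ nor the order $\sqrt n$ can be improved in general.

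\section{The one-time pad and its capacity}

A {\em one-time pad} turns a private correlation into a private message. In the quantum version studied by Schumacher and Westmoreland \cite{sw}, the key is a state shared by Alice and Bob. Alice writes her message into her share and sends it along a channel that Eve may intercept. When Eve is uncorrelated with the key, the best secret rate is the mutual information $I(A:B)$. Brand\~ao and Oppenheim \cite{bo} found the capacity when Eve holds a system correlated with the key. Sharma, Wakakuwa and Wilde \cite{sww} found it when Eve has access to part of Bob's share.

These capacity theorems concern protocols whose error and leakage tend to zero. They leave open whether Alice and Bob could reach a higher rate by accepting, say, one percent of each. In this paper we show that they cannot, in a setting that contains all three problems.

All systems are finite-dimensional and all logarithms are natural. Subscripts denote marginals, and identity factors are often omitted. One copy of the key is a pure state $\psi_{AG}$, where $G$ comprises everything outside Alice's laboratory and has dimension $d$. Bob has access to a subsystem $B$ of $G$, and Eve to a subsystem $E$:
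\begin{equation}
 G = B\bar B = E \bar E .
\end{equation}
The subsystems $B$ and $E$ may overlap, and they need not exhaust $G$. In particular, the state of $ABE$ may be mixed.

Given $n$ copies of the key, Alice encodes one of $M$ equally likely messages $m$ by an operation $\mathcal E_m$ from $A^n$ to a ciphertext $Q$ of any size. If Bob receives $Q$, he measures $QB^n$ and obtains the right message with average probability $P$. If Eve intercepts $Q$, she holds a state $\sigma^{(m)}_{QE^n}$. The {\em leakage} is
\begin{equation}
 \delta = \min_{\tau} \frac1M \sum_m \frac12 \left\| \sigma^{(m)}_{QE^n} - \tau \right\|_1 , \label{leak}
\end{equation}
the minimum being over density operators. A converse for these average criteria also applies to worst-case criteria.

The Brand\~ao--Oppenheim expression for the capacity is
\begin{equation}
 C = \sup_{A \to KX} \big[ S(K|XE) - S(K|XB) \big] , \label{cap}
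\end{equation}
where $S(K|U)=S(KU)-S(U)$. The supremum is over operations on one copy of $A$, with no bound on the dimensions of $K$ and $X$. The bracket equals $I(K:B|X)-I(K:E|X)$, so $0\le C\le 2\log d$. If $E$ is trivial, the chain rule and data processing give $C=I(A:B)$, as in \cite{sw}. If $B=B'E$, they give $C=I(A:B'|E)$, as in \cite{sww}.

We recall, following \cite{sww}, why every rate below $C$ is achievable. Alice applies an operation $A\to KX$ to $k$ copies. She then applies to $K^k$ a unitary from the ensemble of \cite{sw}, which depends only on the state of $K^k$, and she sends $K^kX^k$. By the two bounds of \cite{sw}, Bob's Holevo quantity is at least $kI(K:XB)-O(\log k)$ and Eve's is at most $kI(K:XE)$. The wiretap coding theorem \cite{devetak,cwy} achieves any rate below the difference of the two Holevo quantities, with $P\to1$ and $\delta\to0$. It refers to Bob's and Eve's states only separately, so their overlap does no harm.

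Our main result concerns rates above $C$.
\begin{quote}
{\em For every key there is a constant $\kappa>0$ such that, for all $n$ and all $0\le r\le1$, every code with $\log M\ge n(C+r)$ satisfies}
\begin{equation}
 \sqrt P \le \sqrt\delta + 2e^{-\kappa n r^2} . \label{main}
\end{equation}
\end{quote}
Suppose we allow an error probability $\epsilon>0$ and a leakage $\delta>0$, with $\epsilon+\delta<1$. Then for all large $n$, Equation~\ref{main} gives
\begin{equation}
 \log M \le nC + \sqrt{ \frac n\kappa \, \log \frac{2}{\sqrt{1-\epsilon}-\sqrt\delta} } \; , \label{sqrtn}
\end{equation}
so the optimal rate is exactly $C$. Such a statement is called a {\em strong converse}.

When Eve is uncorrelated with the key and $\delta=0$, a strong converse follows readily from the one for hypothesis testing \cite{on}. The difficulty lies with a correlated Eve, and the closest results concern wiretap channels. The classical wiretap channel was treated in \cite{gw,tw}. Exponential strong converses for private communication over quantum channels were obtained recently by Wilde \cite{wilde} in the degradable case, and by Beigi and Tomamichel \cite{bt} and Cheng, Hirche and Tomamichel \cite{cht} in general. The last of these builds on Cheng and Tomamichel's strong converses for the classical and quantum capacities \cite{ct}.

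Those theorems assume a fixed finite-dimensional channel that delivers {\em separate} outputs to Bob and Eve. In a one-time pad, the same quantum system $Q$ appears in Bob's view and in Eve's. Reliability and secrecy are then tested by operators that need not commute, and there is in general no joint state of the two views. Moreover, $Q$ has unbounded dimension, and the key is a fixed state, with no channel input to be optimized.

We will prove Equation~\ref{main} in a more flexible form. Let Alice apply any operation $A^n\to KQ$, and call the resulting state $\sigma$. Suppose that, for some density operator $\tau$ on $QE^n$, some operator $\Lambda$ on $KQB^n$ and real numbers $h$ and $g$,
\begin{align}
 &\sigma_{KQE^n} \le e^{-h}\, \unity_K\otimes\tau + D, \qquad D\ge0, \qquad \tr D\le\delta , \label{eve}\\
 &0\le\Lambda\le\unity, \qquad \tr_K\Lambda\le e^{g}\,\unity . \label{bob}
\end{align}
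We will show that, for $0\le r\le 1$,
\begin{equation}
 h-g\ge n(C+r) \quad\Longrightarrow\quad \sqrt{\tr\Lambda\sigma}\le\sqrt\delta+2e^{-\kappa nr^2} . \label{general}
\end{equation}
To recover Equation~\ref{main}, let $K$ record the message. Take $h=\log M$, with $\tau$ optimal in Equation~\ref{leak} and $D$ the positive part of $\sigma_{KQE^n}-\unity_K\otimes\tau/M$. Take $\Lambda=\sum_m|m\rangle\langle m|\otimes\Lambda_m$, where the $\Lambda_m$ describe Bob's measurement, and $g=0$.

\section{What Bob and Eve can know}

We need a measure of how much an observer knows about $K$. Let $\xi$ be a vector, not necessarily normalized, on a system $KU\bar U$. The observer holds $U$, and $\bar U$ is everything other than $K$ and $U$. For $0<s\le1/2$, define
\begin{equation}
 N_U(\xi)=\inf_{\tau_U}\,\sup_{\omega_{\bar U}}\;\ev{\xi}{\tau_U^{-s}\otimes\omega_{\bar U}^{s}} , \label{N}
\end{equation}
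where $\tau$ and $\omega$ range over positive definite density operators. For a unit vector, $-s^{-1}\log N_U$ is the sandwiched R\'enyi entropy of $K$ given $U$, of order $\beta=1/(1-s)$ \cite{mdsft}. A large $N_U$ thus means that the observer knows a lot.

The infimum and supremum may be exchanged. The expression is convex in $\tau$ and concave in $\omega$, so Sion's minimax theorem \cite{sion} applies once singular $\omega$ are admitted. Admitting them changes neither value, since mixing $\omega$ with a fraction $\varepsilon$ of the maximally mixed state loses at most a factor $(1-\varepsilon)^s$. Also, the two marginals of a pure state have the same nonzero spectrum, so H\"older duality gives
\begin{equation}
 N_U(\xi)=\inf_\tau\left\|\tau^{-s/2}\,\xi_{KU}\,\tau^{-s/2}\right\|_\beta . \label{schatten}
\end{equation}
Here $\xi_{KU}$ is the marginal of $|\xi\rangle\langle\xi|$ and $\|\cdot\|_p$ is the Schatten norm.

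We will twice use the following case of the three-lines theorem for Schatten norms \cite{beigi}. If a matrix function $F(u)$ is entire and bounded on the strip $0\le\re u\le1$, then
\begin{equation}
 \sup_{t\in\mathbb R}\|F(it)\|_\infty\le1,\quad \sup_{t\in\mathbb R}\|F(1+it)\|_2\le a
 \quad\Longrightarrow\quad \|F(s)\|_{2/s}\le a^s . \label{lines}
\end{equation}

Consider Bob first. For any positive definite density operator $\tau$ on $QB^n$, take $F(u)=\Lambda^{1/2}\tau^{u/2}$. By Equation~\ref{bob}, $\|F(1+it)\|_2^2=\tr\Lambda(\unity_K\otimes\tau)\le e^g$. Hence $\|\tau^{s/2}\Lambda\tau^{s/2}\|_{1/s}\le e^{sg}$. H\"older's inequality and Equation~\ref{schatten} now show that every vector $\xi$ satisfies
\begin{equation}
 \|\Lambda^{1/2}\xi\|^2\le e^{sg}\,N_{QB^n}(\xi) . \label{bobend}
\end{equation}

Now consider Eve, and put $U=QE^n$. Dilate Alice's operation to an isometry $A^n\to KQA'$, and let $\Psi$ be the resulting pure state of $KQA'G^n$. Write $\gamma=e^{-h}\unity_K\otimes\tau$ for the operator in Equation~\ref{eve}, and let $\Sigma=\gamma+D$. Since $\sigma_{KU}\le\Sigma$, the vector $\Psi$ lies in the support of $\Sigma$. Taking the inverse on this support, we can split $\Psi$ as
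\begin{equation}
 \Psi=\Psi_0+\Psi_1, \qquad \Psi_0=\gamma\Sigma^{-1}\Psi, \qquad \Psi_1=D\Sigma^{-1}\Psi .
\end{equation}
The $KU$ marginal of $\Psi_0$ is $\gamma\Sigma^{-1}\sigma_{KU}\Sigma^{-1}\gamma\le\gamma\Sigma^{-1}\gamma\le\gamma$. In the same way, the marginal of $\Psi_1$ is at most $D$, so $\|\Psi_1\|^2\le\delta$. We may assume that $\delta\le1$, and then $\|\Psi_0\|\le2$.

Suppose $\tau$ is positive definite, and let $\Theta=\tau^{-s/2}(\Psi_0)_{KU}\tau^{-s/2}$. Then $\Theta\le e^{-h}\tau^{1-s}$. The power $\beta-1$ lies in $(0,1]$ and is therefore operator monotone, so
\begin{equation}
 \tr\Theta^\beta\le e^{-h(\beta-1)}\tr\Theta\tau^{s}=e^{-h(\beta-1)}\|\Psi_0\|^2 .
\end{equation}
This gives $\|\Theta\|_\beta\le4e^{-sh}$. If $\tau$ is singular, we mix it with a fraction $\varepsilon$ of the maximally mixed state, replace $e^{-h}$ by $e^{-h}/(1-\varepsilon)$ in this estimate, and let $\varepsilon\to0$. In either case,
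\begin{equation}
 N_{QE^n}(\Psi_0)\le4e^{-sh}, \qquad \|\Psi_1\|\le\sqrt\delta . \label{eveend}
\end{equation}

We can think of $\Psi_0$ as the secret part of the state and $\Psi_1$ as the leaked part. We would like to say that Bob, too, learns little from the secret part. But $\Psi_0$ is generally not a state that Alice could make from the key, so Equation~\ref{cap} does not apply to it. We will have to filter it first.

\section{A single copy}

For any state $\varphi_G$, let $c(\varphi_G)$ be the supremum of $S(K|XE)-S(K|XB)$ over all finite-dimensional extensions $\varphi_{KXG}$. Every extension of $\psi_G$ arises from an operation on the purifying system $A$, so $c(\psi_G)=C$. The function $c$ lies between $0$ and $2\log d$. It is also concave, because extensions can be mixed with a classical label added to $X$.

Let $\Pi$ project onto the support of $\psi_G$. Among the states supported on $\Pi$, the state $\psi_G$ is a relative interior point, so $c$ has a supporting plane there. That is, there is a Hermitian operator $J=\Pi J\Pi$ with
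\begin{equation}
 \tr J\psi_G=0, \qquad c(\varphi_G)\le C+\tr J\varphi_G \quad\mbox{whenever } \varphi_G=\Pi\varphi_G\Pi . \label{tangent}
\end{equation}
The observable $J$ bounds what Alice could gain if the key were biased. For complex $z$, our filter is the operator $T_z=e^{-zJ}\Pi$ on $G$.

Let $K$, $X$ and $Z$ be arbitrary systems, and imagine an observer who holds $X$ and trades $E$ for $B$. We will show that there are constants $s_0>0$ and $b$, depending only on $d$ and $\|J\|$, such that every vector $\xi$ on $KXZG$ satisfies
\begin{equation}
 N_{XB}(T_z\xi)\le e^{sC+b|z|^2}\,N_{XE}(\xi)
 \qquad\mbox{for } 0<s\le s_0,\ \ \re z=s/2 . \label{step}
\end{equation}
It is essential that the dimensions of $K$, $X$ and $Z$ do not enter. Throughout this section, the constants in $O(\cdot)$ depend only on $d$ and $\|J\|$. We write $\ell=\log(d/s)$ and choose $s_0\le1/4$ so that $4s\ell\le1$ for all $s\le s_0$. Note that $\ell>1$.

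We begin with a quantum substitute for the $s$th power of a conditional probability. If $\theta$ is a positive definite density operator on $VY$, let
\begin{equation}
 R_\theta=\theta_V^{-s/2}\,\theta^{s}\,\theta_V^{-s/2} .
\end{equation}
In every use, $\dim Y\le d$, while $V$ may be arbitrarily large. These operators have two known properties. First, for any positive definite density operator $\tau$ on $V$,
\begin{equation}
 \tr\left(\tau^{s/2}R_\theta\,\tau^{s/2}\right)^{1/s}\le1 \label{trace}
\end{equation}
(compare \cite{dw}). This is Equation~\ref{lines} for $F(u)=\theta^{u/2}\theta_V^{-u/2}\tau^{u/2}$. Indeed, $F(it)$ is unitary, and tracing over $Y$ first shows that $\|F(1+it)\|_2^2=\tr\tau=1$.

Second, Lin, Kim and Hsieh \cite{lkh} proved that positive definite density operators $\theta$ on $VY$ and $\mu$ on $V'Y$, with $V$ and $V'$ disjoint, satisfy $\theta\otimes\mu_{V'}^{-1}\le\theta_V\otimes\mu^{-1}$ on $VYV'$. We raise both sides to the power $s$ and conjugate by $\theta_V^{-s/2}\otimes\mu_{V'}^{s/2}$, obtaining
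\begin{equation}
 R_\theta\le R_\mu^{-1} . \label{mono}
\end{equation}

Next, let $v$ be a unit vector on a system containing $VY$. We define its {\em softened marginal} $\mu$ on $VY$ by
\begin{equation}
 \tilde v=(1-s)\,v_{VY}+s\,\frac{\unity_{VY}}{\dim VY}, \qquad
 \mu=(1-s)\,\tilde v+s\,\tilde v_V\otimes\frac{\unity_Y}{\dim Y} .
\end{equation}
This is positive definite, $\mu_V=\tilde v_V$, and
\begin{equation}
 \mu\ge(1-s)^2\,v_{VY}, \qquad \frac sd\,\mu_V\otimes\unity_Y\le\mu\le d\,\mu_V\otimes\unity_Y . \label{soft}
\end{equation}
(The last inequality holds for any state, as one sees by averaging over the $(\dim Y)^2$ generalized Pauli operators on $Y$.) We claim that $W_\mu=\log\mu-\log\mu_V$ satisfies
\begin{equation}
 \|W_\mu\|\le\ell, \qquad -\ev{v}{W_\mu}\le S(Y|V)_v-2\log(1-s), \qquad \|W_\mu v\|^2\le8d . \label{W}
\end{equation}
The first bound follows from Equation~\ref{soft} and operator monotonicity of the logarithm. The second holds because the relative entropy of $v_{VY}$ with respect to $\mu$ is at most $-2\log(1-s)$, while that of $v_V$ with respect to $\mu_V$ is nonnegative.

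For the third, let $\mu$ have eigenvalues $p_j$ and eigenvectors $e_j$, and let $\mu_V\otimes\unity_Y$ have eigenvalues $p'_k$ and eigenvectors $e'_k$. Since $(\log x)^2\le x+1/x$,
\begin{align}
 \tr\mu W_\mu^2 &=\sum_{jk}p_j\,|\langle e_j|e'_k\rangle|^2\left(\log\frac{p_j}{p'_k}\right)^2 \nonumber\\
 &\le\tr\mu^2\mu_V^{-1}+\tr(\mu_V\otimes\unity_Y)\;\le\;2d .
\end{align}
The last step uses $\mu^{1/2}\mu_V^{-1}\mu^{1/2}\le d\,\unity$, from Equation~\ref{soft}. As $v_{VY}\le4\mu$, the third bound follows.

We can now relate the operators $R$ to ordinary entropies. Let $v$ be a unit vector on a system with disjoint parts $V_1Y_1$ and $V_2Y_2$, and let $\nu$ be its softened marginal on $V_2Y_2$. We claim that, for {\em every} positive definite density operator $\theta$ on $V_1Y_1$ and every vector $w$,
\begin{align}
 \ev{w}{R_\theta\otimes R_\nu^{-1}}\le\|w\|^2 &+s\big[S(Y_2|V_2)_v-S(Y_1|V_1)_v\big] \nonumber\\
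 &+O\big(s^2+\|w-v\|^2\big) . \label{estimate}
\end{align}

To prove this, let $V_3$ be the complement of $V_1Y_1$ in the whole system, and let $\mu$ be the softened marginal of $v$ on $V_3Y_1$. Define the entire functions
\begin{gather}
 F_\mu(u)=\mu^{-u}\mu_{V_3}^{u}, \qquad F_\nu(u)=\nu^{-u}\nu_{V_2}^{u}, \nonumber\\
 \Gamma(u)=F_\mu(u)F_\nu(u), \qquad H(u)=\Gamma(\bar u)^\dagger\,\Gamma(u) .
\end{gather}
We have $R_\nu^{-1}=F_\nu(s/2)^\dagger F_\nu(s/2)$, and similarly for $\mu$. Since $F_\nu$ commutes with $R_\theta$, Equation~\ref{mono} gives
\begin{equation}
 R_\theta\otimes R_\nu^{-1}=F_\nu(s/2)^\dagger\,R_\theta\,F_\nu(s/2)\le H(s/2) . \label{RH}
\end{equation}
The right-hand side no longer involves $\theta$, and we can expand it in powers of $s$.

Write $\Gamma(u)=\unity-uW+u^2\Gamma_2+\cdots$, where $W=W_\mu+W_\nu$. Because $\Gamma(u)$ is unitary for imaginary $u$, we must have $\Gamma_2+\Gamma_2^\dagger=W^2$. Therefore
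\begin{equation}
 H(u)=\unity-2uW+2u^2W^2+\sum_{k\ge3}u^kH_k .
\end{equation}
For $|\re u|\le1/2$, Equation~\ref{soft} and operator monotonicity of the power $2|\re u|$ show that $F_\mu(u)$ and $F_\nu(u)$ have norm at most $e^{\ell|\re u|}$. So $\|H(u)\|\le e$ on the circle $|u|=1/(4\ell)$, and Cauchy's estimate gives $\|H_k\|\le e(4\ell)^k$. At $u=s/2$, the terms with $k\ge3$ have total norm at most $2e(2s\ell)^3$, which is $O(s^2)$. Thus,
\begin{equation}
 \ev{w}{H(s/2)}\le\|w\|^2-s\ev{w}{W}+\frac{s^2}2\|Ww\|^2+O(s^2)\,\|w\|^2 . \label{expand}
\end{equation}
Put $y=w-v$. By Equation~\ref{W}, $s\|W\|\le1/2$ and $\|Wv\|=O(1)$. It follows that
\begin{align}
 -s\ev{w}{W} &\le-s\ev{v}{W}+2s\|Wv\|\,\|y\|+\tfrac12\|y\|^2 , \nonumber\\
 s^2\|Ww\|^2 &\le2s^2\|Wv\|^2+\tfrac12\|y\|^2 .
\end{align}
Also $\|w\|^2\le2+2\|y\|^2$. The right-hand side of Equation~\ref{expand} is therefore at most $\|w\|^2-s\ev{v}{W}+O(s^2+\|y\|^2)$. Finally, Equation~\ref{W} gives
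\begin{equation}
 -\ev{v}{W}\le S(Y_2|V_2)_v+S(Y_1|V_3)_v+O(s),
\end{equation}
and $S(Y_1|V_3)_v=-S(Y_1|V_1)_v$ because $v$ is pure. This proves Equation~\ref{estimate}.

We are ready to prove Equation~\ref{step}. Fix any positive definite density operators $\tau$ on $XE$ and $\theta$ on $Z\bar B$. Define
\begin{equation}
 q=\big(\tau_X^{-s/2}\otimes\theta_Z^{s/2}\big)\,\xi, \qquad v=\frac{\Pi q}{\|\Pi q\|}, \qquad w=e^{-zJ}v .
\end{equation}
The operator that takes $\xi$ to $q$ is invertible and does not act on $G$, so it commutes with $T_z$. If $\Pi q=0$, then $T_z\xi=0$ and there is nothing to prove. Otherwise, let $\nu$ and $\nu'$ be the softened marginals of $v$ on $XB$ and on $Z\bar E$. In these, and in all the operators $R$ below, $X$ or $Z$ plays the part of $V$. Define $\hat\tau$ on $XB$ and $\hat\theta$ on $Z\bar E$ by
\begin{equation}
 \hat\tau^{\,s}=\tau_X^{s/2}R_\nu\,\tau_X^{s/2}, \qquad \hat\theta^{\,s}=\theta_Z^{s/2}R_{\nu'}\,\theta_Z^{s/2} .
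\end{equation}
Both are positive definite, and by Equation~\ref{trace} both have trace at most one. Substituting the definitions, we find
\begin{align}
 \ev{T_z\xi}{\hat\tau^{-s}\otimes\theta^s} &=\|\Pi q\|^2\,\ev{w}{R_\nu^{-1}\otimes R_\theta} , \\
 \ev{\xi}{\tau^{-s}\otimes\hat\theta^{\,s}} &=\ev{q}{R_\tau^{-1}\otimes R_{\nu'}} .
\end{align}
The Cauchy--Schwarz inequality links the two:
\begin{equation}
 \|\Pi q\|^2=|\langle v|q\rangle|^2\le\ev{v}{R_\tau\otimes R_{\nu'}^{-1}}\;\ev{q}{R_\tau^{-1}\otimes R_{\nu'}} .
\end{equation}
Writing $a_B=\ev{w}{R_\nu^{-1}\otimes R_\theta}$ and $a_E=\ev{v}{R_\tau\otimes R_{\nu'}^{-1}}$, we conclude that
\begin{equation}
 \ev{T_z\xi}{\hat\tau^{-s}\otimes\theta^s}\le a_B\,a_E\,\ev{\xi}{\tau^{-s}\otimes\hat\theta^{\,s}} . \label{compare}
\end{equation}

Both factors have the form treated in Equation~\ref{estimate}. Since $\re z=s/2$, we have $s\le2|z|$, $\|w-v\|\le|z|\,\|J\|e^{s\|J\|/2}$ and $\|w\|^2=1-s\ev{v}{J}+O(s^2)$. Hence
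\begin{align}
 a_B &\le1-s\ev{v}{J}+s\big[S(B|X)_v-S(\bar B|Z)_v\big]+O(|z|^2) , \\
 a_E &\le1+s\big[S(\bar E|Z)_v-S(E|X)_v\big]+O(|z|^2) .
\end{align}
The state $v$ is pure, so $S(Z\bar B)=S(KXB)$ and $S(Z\bar E)=S(KXE)$. The two brackets therefore add up to $S(K|XE)_v-S(K|XB)_v$. Because $\Pi v=v$, Equation~\ref{tangent} bounds this by $C+\ev{v}{J}$. The terms in $J$ cancel, leaving
\begin{equation}
 a_B\,a_E\le e^{(a_B-1)+(a_E-1)}\le e^{sC+b|z|^2}
\end{equation}
for a suitable constant $b$.

Normalizing $\hat\tau$ can only decrease the left side of Equation~\ref{compare}, and normalizing $\hat\theta$ can only increase the right side. Thus, with $\tau'$ and $\omega$ ranging over positive definite density operators on $XB$ and $Z\bar E$,
\begin{equation}
 \inf_{\tau'}\ev{T_z\xi}{\tau'^{-s}\otimes\theta^s}\le e^{sC+b|z|^2}\,\sup_\omega\ev{\xi}{\tau^{-s}\otimes\omega^s} .
\end{equation}
The left side is independent of $\tau$, and the right side is independent of $\theta$. We take the supremum over $\theta$ and the infimum over $\tau$, and recall that the two optimizations in Equation~\ref{N} may be exchanged. The result is Equation~\ref{step}.

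\section{The general case}

We now return to $n$ copies, and turn Eve into Bob one copy at a time. Let
\begin{equation}
 U_i=Q\,B_1\cdots B_i\,E_{i+1}\cdots E_n ,
\end{equation}
so that $U_0$ is Eve's view and $U_n$ is Bob's. To pass from $U_{i-1}$ to $U_i$, we apply Equation~\ref{step} to $G_i$, with
\begin{equation}
 X=QB_1\cdots B_{i-1}E_{i+1}\cdots E_n, \qquad Z=A'\bar B_1\cdots\bar B_{i-1}\bar E_{i+1}\cdots\bar E_n .
\end{equation}
The ciphertext stays in $X$ throughout, which is why its size never matters. After $n$ steps,
\begin{equation}
 N_{QB^n}\big(T_z^{\otimes n}\Psi_0\big)\le e^{nsC+nb|z|^2}\,N_{QE^n}(\Psi_0) .
\end{equation}
Write $z=x+it$ with $x=s/2$, and suppose that $h-g\ge n(C+r)$. Equations~\ref{bobend} and \ref{eveend} then give
\begin{equation}
 \big\|\Lambda^{1/2}\,T_z^{\otimes n}\Psi_0\big\|\le2\exp\left(-nrx+\tfrac12nb\,(x^2+t^2)\right) . \label{filtered}
\end{equation}

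So Bob can learn little from the filtered secret part. However, the filter also distorts the true state $\Psi$, and it may magnify the leaked part $\Psi_1$. We cure both faults by superposing filters with different values of $t$.

Enlarge $b$, if necessary, so that $b\ge\|J\|^2$ and $b\ge1/(3s_0)$, and set
\begin{equation}
 \kappa=\frac1{48b}, \qquad x=\frac r{6b} .
\end{equation}
Then $s=2x\le s_0$. If $nr^2<24b$, then $2e^{-\kappa nr^2}>1$ and Equation~\ref{general} is trivial. We may therefore assume that $nr^2\ge24b$.

Let $\zeta$ be a normal random variable with mean zero and variance $2nb$. For real $j$, define the smooth cutoff
\begin{equation}
 f(j)=\Pr\left(j+\zeta\le\frac{nr}2\right)=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{e^{z(nr/2-j)+nbz^2}}{z}\,dt . \label{cutoff}
\end{equation}
(The two expressions have the same derivative in $j$, by a Gaussian integral, and both vanish as $j\to\infty$.) Let $\mathbf J=J_1+\cdots+J_n$, where $J_i$ acts on $G_i$. Since $T_z^{\otimes n}=e^{-z\mathbf J}\Pi^{\otimes n}$, our final filter is
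\begin{equation}
 T=f(\mathbf J)\,\Pi^{\otimes n}=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{znr/2+nbz^2}}{z}\;T_z^{\otimes n}\,dt .
\end{equation}
It has three properties.

First, $0\le T\le\unity$. The leaked part is not magnified:
\begin{equation}
 \|\Lambda^{1/2}T\Psi_1\|\le\sqrt\delta . \label{one}
\end{equation}

Second, Bob still learns little from the secret part. By Equation~\ref{filtered} and $|z|\ge x$,
\begin{align}
 \|\Lambda^{1/2}T\Psi_0\| &\le\frac1{\pi x}\,e^{-nrx/2+3nbx^2/2}\int_{-\infty}^\infty e^{-nbt^2/2}\,dt \nonumber\\
 &=\sqrt{\frac{72\,b}{\pi nr^2}}\;e^{-nr^2/(24b)}\;\le\;e^{-\kappa nr^2} . \label{two}
\end{align}

Third, the true state is hardly disturbed. Alice does not act on $G^n$, so its state in $\Psi$ is still $\psi_G^{\otimes n}$. Hence $\Pi^{\otimes n}\Psi=\Psi$. Measuring the $J_i$ on $\Psi$ gives independent outcomes $j_i$, with mean zero and $|j_i|\le\sqrt b$. Take $\zeta$ independent of these. By Hoeffding's lemma, the mean of $\exp[u(\sum_ij_i+\zeta)]$ is at most $\exp(3nbu^2/2)$ for real $u$. Using $(1-f)^2\le1-f$ and the Chernoff bound, we get
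\begin{equation}
 \|\Psi-T\Psi\|^2\le\Pr\Big(\sum_ij_i+\zeta>\frac{nr}2\Big)\le e^{-nr^2/(24b)}=e^{-2\kappa nr^2} . \label{three}
\end{equation}

Since $\Psi=T\Psi_1+T\Psi_0+(\Psi-T\Psi)$, Equations~\ref{one}, \ref{two} and \ref{three} yield
\begin{equation}
 \sqrt{\tr\Lambda\sigma}=\|\Lambda^{1/2}\Psi\|\le\sqrt\delta+2e^{-\kappa nr^2} .
\end{equation}
This proves Equation~\ref{general}, and with it Equations~\ref{main} and \ref{sqrtn}.

\section{Far from secure}

Alice always has a crude strategy available. With probability $\delta$ she sends the message in the clear, and otherwise she sends a blank. The leakage is at most $\delta$ and $P\ge\delta$, however long the message. The rate is therefore unbounded when $\epsilon+\delta\ge1$. Equation~\ref{main} says that, above capacity, no use of the key improves on this strategy by more than an exponentially small amount.

The dependence on $n$ and $r$ is also of the right order. Suppose each copy of the key is, with equal probability, a shared secret bit or a blank, and that all three parties know which. Then $C=\frac12\log2$. Alice pads a $k$-bit message if she has at least $k$ secret bits, and otherwise sends a blank. There is no leakage, and $P$ is at least the probability of $k$ or more heads in $n$ fair tosses. For $k=\lceil n/2+\sqrt n\,\rceil$ this tends to a positive constant, so the order $\sqrt n$ in Equation~\ref{sqrtn} cannot be reduced. For $k\log2=n(C+r)$ with $n/2\le k\le n$, it is at least $(n+1)^{-1}\exp[-4nr^2/(\log2)^2]$. The exponent in Equation~\ref{main} therefore cannot be of larger order than $r^2$ for small $r$.

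What if we measure insecurity by Eve's Holevo quantity $\chi=I(K:QE^n)$ instead? Schumacher and Westmoreland showed, for an uncorrelated Eve, that allowing her $\chi$ raises Bob's Holevo quantity by at most $\chi$. If $\chi\le n\lambda$ and $P\ge1-\epsilon$, their bound and Fano's inequality limit the rate to $(C+\lambda)/(1-\epsilon)$. We can now give the exact answer for any Eve. For $\lambda>0$ and $0<\epsilon<1$, the optimal asymptotic rate is
\begin{equation}
 C+\frac{\lambda}{1-\epsilon} . \label{tradeoff}
\end{equation}

For the upper bound, take $r=n^{-1/3}$, $h=n(C+r)$ and $U=QE^n$. We may suppose that $\Delta=\log M-h$ is positive. Let $D$ be the positive part of
\begin{equation}
 \sigma_{KU}-e^{-h}\,\unity_K\otimes\sigma_U=\sigma_{KU}-e^{\Delta}\,\sigma_K\otimes\sigma_U .
\end{equation}
Equation~\ref{general}, with $\delta=\tr D$ and $g=0$, shows that $\tr D\ge1-\epsilon-o(1)$. Let the projection onto the support of $D$ have probability $p$ in the state $\sigma_{KU}$ and $p'$ in the state $\sigma_K\otimes\sigma_U$. Then $p-e^\Delta p'=\tr D$, so $p\ge\tr D$ and $p'\le e^{-\Delta}$. By monotonicity of relative entropy,
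\begin{equation}
 n\lambda\ge\chi\ge p\log\frac1{p'}-\log2\ge\big(1-\epsilon-o(1)\big)\,\Delta-\log2 .
\end{equation}
The rate is thus at most that of Equation~\ref{tradeoff}.

To approach this rate, Alice starts with a code of rate arbitrarily close to $C$ for which $P\to1$ and $\delta\to0$. It has $\chi=o(n)$, by the continuity of conditional entropy \cite{af}. She appends an independent message of rate $\lambda'$, which she sends in the clear with probability $p$ slightly above $1-\epsilon$ and otherwise replaces by a blank. This adds $np\lambda'$ to $\chi$, so any $\lambda'<\lambda/p$ is allowed. Equation~\ref{tradeoff} follows.

\section{Remarks}

We never assumed in Equation~\ref{general} that $K$ is classical, so the same bound applies to quantum messages. Let Alice encrypt half of a maximally entangled state $\Phi$ of Schmidt rank $L$, and let $K$ be the other half. If $\sigma_{KQE^n}$ is within trace distance $\delta$ of some state $\unity_K\otimes\tau/L$, then Equation~\ref{eve} holds with $h=\log L$. If Bob decodes with an operation $\mathcal D$, his entanglement fidelity is $\tr\Lambda\sigma$, where $\Lambda=(\mathrm{id}\otimes\mathcal D^\dagger)(\Phi)$. This operator satisfies Equation~\ref{bob} with $g=-\log L$. The fidelity therefore obeys the bound on $P$ in Equation~\ref{main} whenever $2\log L\ge n(C+r)$. Hence the quantum rate $C/2$ of \cite{bo} also has an exponential strong converse.

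Several ideas in the proof have earlier sources. Exchanging Eve's systems for Bob's one at a time goes back to the weak converse of Csisz\'ar and K\"orner \cite{ck}. Combining a R\'enyi chain rule with an affine bound on an entropy is the method of entropy accumulation \cite{dfr}. Cheng and Tomamichel \cite{ct} used the minimax form in Equation~\ref{N}, and showed that tilted states can be returned to a channel's image one use at a time, at a cost depending only on local dimensions. Applying an approximate projection to an idealized comparison vector is a step in the blowing-up argument of \cite{bt}. The new ingredients here are Equation~\ref{step}, which compares two overlapping observers on an arbitrary vector with a purely quadratic error, and the superposition of filters that handles a fixed key.

We have not found the best constant $\kappa$ or the exact coefficient of $\sqrt n$, and we have considered only one-way communication. Nor does the argument bound the dimensions needed in Equation~\ref{cap}. It shows that $C$ is a sharp threshold whether or not that supremum is attained.

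\begin{thebibliography}{99}

\bibitem{sw} B. Schumacher and M. D. Westmoreland, ``Quantum mutual information and the one-time pad,'' Phys. Rev. A {\bf 74}, 042305 (2006); arXiv:quant-ph/0604207.

\bibitem{bo} F. G. S. L. Brand\~ao and J. Oppenheim, ``The quantum one-time pad in the presence of an eavesdropper,'' Phys. Rev. Lett. {\bf 108}, 040504 (2012); arXiv:1004.3328.

\bibitem{sww} K. Sharma, E. Wakakuwa and M. M. Wilde, ``Conditional quantum one-time pad,'' Phys. Rev. Lett. {\bf 124}, 050503 (2020); arXiv:1703.02903.

\bibitem{devetak} I. Devetak, ``The private classical capacity and quantum capacity of a quantum channel,'' IEEE Trans. Inf. Theory {\bf 51}, 44 (2005).

\bibitem{cwy} N. Cai, A. Winter and R. W. Yeung, ``Quantum privacy and quantum wiretap channels,'' Probl. Inf. Transm. {\bf 40}, 318 (2004).

\bibitem{on} T. Ogawa and H. Nagaoka, ``Strong converse and Stein's lemma in quantum hypothesis testing,'' IEEE Trans. Inf. Theory {\bf 46}, 2428 (2000).

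\bibitem{gw} E. Graves and T. F. Wong, ``Wiretap channel capacity: secrecy criteria, strong converse, and phase change,'' Proc. IEEE Int. Symp. Inf. Theory (2017).

\bibitem{tw} H. Tyagi and S. Watanabe, ``Strong converse using change of measure arguments,'' IEEE Trans. Inf. Theory {\bf 66}, 689 (2020).

\bibitem{wilde} M. M. Wilde, ``An exponential strong converse for private communication over degradable quantum channels,'' arXiv:2609.32515 (2026).

\bibitem{bt} S. Beigi and M. Tomamichel, ``Strong converses for quantum channel capacities from blowing-up lemmata,'' arXiv:2609.11771 (2026).

\bibitem{cht} H.-C. Cheng, C. Hirche and M. Tomamichel, ``The exact strong converse exponent for private communication over quantum channels,'' arXiv:2609.38144 (2026).

\bibitem{ct} H.-C. Cheng and M. Tomamichel, ``No information transmission through quantum channels above capacity,'' arXiv:2609.08998 (2026).

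\bibitem{mdsft} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr and M. Tomamichel, ``On quantum R\'enyi entropies: a new generalization and some properties,'' J. Math. Phys. {\bf 54}, 122203 (2013).

\bibitem{sion} M. Sion, ``On general minimax theorems,'' Pacific J. Math. {\bf 8}, 171 (1958).

\bibitem{beigi} S. Beigi, ``Sandwiched R\'enyi divergence satisfies data processing inequality,'' J. Math. Phys. {\bf 54}, 122202 (2013).

\bibitem{dw} N. Datta and M. M. Wilde, ``Quantum Markov chains, sufficiency of quantum channels, and R\'enyi information measures,'' J. Phys. A {\bf 48}, 505301 (2015).

\bibitem{lkh} T.-C. Lin, I. H. Kim and M.-H. Hsieh, ``A new operator extension of strong subadditivity of quantum entropy,'' Lett. Math. Phys. {\bf 113}, 68 (2023).

\bibitem{af} R. Alicki and M. Fannes, ``Continuity of quantum conditional information,'' J. Phys. A {\bf 37}, L55 (2004).

\bibitem{ck} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' IEEE Trans. Inf. Theory {\bf 24}, 339 (1978).

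\bibitem{dfr} F. Dupuis, O. Fawzi and R. Renner, ``Entropy accumulation,'' Commun. Math. Phys. {\bf 379}, 867 (2020).

\end{thebibliography}

\end{document}
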